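\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Non-birational toric double mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that derived equivalence does not imply birationality for the general Calabi-Yau complete intersections of Batyrev and Borisov. In every dimension $n\geq 3$ there is a nef-partition whose very general member belongs to a set of $2^{\lfloor (n+1)/4\rfloor}$ derived equivalent, pairwise non-birational members. In every dimension $n\geq 5$ there are two nef-partitions whose families are derived equivalent and have derived equivalent mirrors, although no general member of one is birational to a general member of the other. The examples are built from ternary linear codes, and the equivalence exchanges a code with its dual.
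\end{abstract}

\section{Introduction.}

This paper constructs a derived equivalence attached to a ternary linear code (Theorem \ref{thm:duality}) and uses it to produce toric double mirrors that are not birational (Theorems \ref{thm:two} and \ref{thm:many}).

Batyrev-Nill \cite{BN} observed that two nef-partitions can have the same mirror family, and asked whether the resulting Calabi-Yaus are birational and derived equivalent. Both answers are yes. Birationality was proved by Li \cite{Li} under some assumptions and by Clarke \cite{Clarke} in general, and derived equivalence by Favero-Kelly \cite{FK}. Shoemaker \cite{Shoemaker} proved the analogous birationality for Berglund-H\"ubsch-Krawitz mirrors. On this evidence one might expect birationality to hold for all double mirrors within toric geometry; see the introduction of \cite{Clarke}.

Homological mirror symmetry determines a mirror only up to derived equivalence. We show that for double mirrors in this sense the expectation fails, already for general complete intersections defined by nef-partitions. To a code $C\subseteq \FF_3^k$ we attach a nef-partition with Calabi-Yau orbifolds $\cZ_C$ and mirror orbifolds $\cZ_C^\vee$. For explicit bijections of the parameter spaces we prove
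$$
D^b(\cZ_C)\cong D^b(\cZ_{C^\perp})
\quad\text{and}\quad
D^b(\cZ_C^\vee)\cong D^b(\cZ_{C^\perp}^\vee).
$$
On the other hand, the order of $C$ is a birational invariant of $\cZ_C$. This separates the two families whenever $\dim C\neq k/2$. In each odd dimension $n\geq5$ it can even happen that one family is smooth and the other has no smooth Calabi-Yau model. When $C$ is equivalent to its dual the two families coincide, and a degeneration argument separates the individual partners. This gives exponentially many partners in one family, beginning with a pair of smooth threefolds.

Non-birational derived equivalent Calabi-Yaus are well known outside this setting. Examples include the Pfaffian-Grassmannian pair of Borisov-C\u{a}ld\u{a}raru \cite{BC} and Kuznetsov \cite{Kuz}, the Reye congruences of Hosono-Takagi \cite{HT}, the genus one fibrations of C\u{a}ld\u{a}raru \cite{Cal}, the intersections of Grassmannians of Ottem-Rennemo \cite{OR} and Borisov-C\u{a}ld\u{a}raru-Perry \cite{BCP}, and the recent pair of Kapustka-Rampazzo-Samal \cite{KRS}. Toric complete intersections are also known to have twisted or noncommutative partners \cite{CDHPS, BL}. We know of no earlier example in which both partners are general members of Batyrev-Borisov families.

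The closest precedent for our method is the work of Bak \cite{Bak} and Schnell \cite{Schnell}, who dualize an abelian surface fibration on a Calabi-Yau threefold and change its fundamental group. Our partners are also dual abelian fibrations, and on smooth fibers our equivalence is essentially that of Mukai \cite{Mukai}. The main task is to extend it across all singular fibers over a base of any dimension. We do this with a single $3\times 3$ matrix, a relative of the Moore matrices of the Hesse cubic \cite{BP}, and a dimension count in the style of Bridgeland-King-Reid \cite{BKR}. The last section states what remains open.

\section{Standard tools in brief.}
\label{sec:tools}

We work over $\CC$. A \emph{Calabi-Yau variety} is a projective variety with canonical singularities and trivial canonical sheaf. An \emph{orbifold} is a smooth, proper, connected Deligne-Mumford stack with projective coarse space and trivial generic stabilizer.

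{\bf Nef-partitions.}
Let $Y$ be a projective toric variety whose reduced boundary is a sum $D_1+\dots+D_k$ of non-zero, effective, nef Cartier divisors. The polytopes $\Delta_i$ of the $D_i$ form a nef-partition, and general sections of the $\cO(D_i)$ cut out the associated Batyrev-Borisov family. The dual nef-partition consists of the polytopes $\nabla_i$, where $\nabla_i$ is the convex hull of $0$ and the ray generators belonging to $D_i$. It defines the mirror family \cite{Borisov, BB}.

{\bf Full faithfulness.}
For a point $p\colon\Spec\CC\to\cZ'$ of an orbifold write $\cO_p=p_*\CC$. Then $\End(\cO_p)$ is the group algebra of the stabilizer of $p$. We use the Bondal-Orlov criterion as extended to stacks by Lim-Polishchuk \cite{LP}. A Fourier-Mukai functor $\Phi\colon D^b(\cZ')\to D^b(\cZ)$ between orbifolds is fully faithful provided that
\begin{itemize}
\item $\Hom(\Phi\cO_p,\Phi\cO_q[i])=0$ unless $p\cong q$ and $0\leq i\leq\dim\cZ'$, and
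\item $\End(\cO_p)\to\End(\Phi\cO_p)$ is bijective for every $p$.
\end{itemize}

{\bf Sheaves on a fiber.}
Let $X\to U$ be a flat morphism of smooth varieties, and let $F,G$ be coherent sheaves on a fiber $X_t$. The Koszul resolution gives a spectral sequence
\begin{equation}
\label{eq:ss}
E_2^{p,q}=\Ext^p_{X_t}(F,G)\otimes\Lambda^qT_tU\ \Longrightarrow\ \Ext_X^{p+q}(F,G).
\end{equation}
The first non-zero term $E_2^{p,0}$ survives. So $\Ext^*_X(F,G)=0$ if and only if $\Ext^*_{X_t}(F,G)=0$. If a finite group acts on $X$ over $U$ and on $F$ and $G$, the same holds for the invariant parts.

{\bf Singularities.}
For Gorenstein varieties, canonical singularities are the same as rational singularities, and this condition is open in flat families. Canonical singularities and log canonical pairs restrict to general fibers. We use inversion of adjunction in its plt and log canonical forms \cite{KM, Kawakita}. We also need the following criterion.
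\begin{quote}
$(*)$ Let $f$ be a homogeneous polynomial, and let $g$ be a function in a disjoint set of variables. If both vanish at the origin and their log canonical thresholds there have sum greater than $1$, then $\{f=g\}$ has rational singularities at the origin.
\end{quote}
This follows from results of Saito \cite{Saito93, Saito94}. The minimal exponent is at least the log canonical threshold, it is additive for such sums, and it exceeds $1$ exactly for rational singularities.

\section{Cubics, kernels and codes.}

We first treat one family of plane cubics and its dual. All of our Calabi-Yaus are then obtained from it by products, base change and finite quotients.

\subsection{Cubics.}

Let $S=\Spec\CC[a,b]$ and put
$$
a'=b^3-a .
$$
Define two families of cubics in $\PP^2\times S$ by
$$
E:\ x^3+y^3+az^3=3bxyz,
\qquad
E':\ x'^3+y'^3+a'z'^3=3bx'y'z' .
$$
Fix $\zeta=e^{2\pi i/3}$. The chart $z=1$ of $E$ is an affine space with coordinates $x,y,b$. On it
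\begin{equation}
\label{eq:a}
a=3bxy-x^3-y^3,
\qquad
a'=\prod_{j=0}^2(b+\zeta^jx+\zeta^{-j}y).
\end{equation}
The complement of the chart consists of the three sections $(1:-\zeta^j:0)$, along which $E\to S$ is smooth. Hence $E$ is a smooth threefold, flat over $S$, with reduced fibers. The fiber is smooth when $aa'\neq0$. When $b\neq 0$ it is a nodal cubic for $a=0$ and a triangle for $a'=0$.

{\bf Symmetries.}
Let $\sigma(x:y:z)=(\zeta x:\zeta^{-1}y:z)$. Its fixed locus on $E$ is $\{x=y=0\}$. It permutes the three sections cyclically, and every component of a fiber meets one of them. Therefore \emph{$\sigma$ is transitive on the components of every fiber}.

The group $\Gm$ acts with weights $1,1,0,1,3$ on $x,y,z,b,a$. The generator $dx/(y^2-bx)$ of $\omega_{E/S}$ is $\sigma$-invariant and has weight $-1$. The same statements hold for $E'$ and its automorphism $\sigma'$.

\subsection{Kernels.}

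Let $W=E\times_SE'$. This is a connected local complete intersection of dimension $4$. It is smooth wherever one of the two factors is smooth over $S$. So its singular locus has dimension at most $1$, and $W$ is normal.

Let $Q=\operatorname{diag}(1,\zeta,\zeta^2)$, and let $P$ be the cyclic permutation matrix with $QPQ^{-1}=\zeta P$. Consider
$$
M=bzz'+z'(xP+yP^{-1})+z(x'Q+y'Q^{-1})\ \colon\ \cO_W(-1,-1)^3\to\cO_W^3 .
$$
Define $\cP$ to be the reflexive hull of the cokernel of $M$. For $e\in E'_s$ write $F_e$ for the restriction of $\cP$ to $E_s\times\{e\}$.

\begin{prop}{\bf (the kernel)}
\label{prop:kernel}
The sheaf $\cP$ is $\Gm$-equivariant and flat over $E'$. The sheaves $F_e$ are pure, have rank one on each component of $E_s$, and have the same Hilbert polynomial. The automorphisms $\sigma$ and $\sigma'$ have $\Gm$-equivariant lifts of order three to $\cP$, whose commutator is a primitive cube root of unity.
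\end{prop}

\begin{proof}
On the chart $z'=1$ put $\ell_j=b+\zeta^jx'+\zeta^{-j}y'$. Then $\ell_0+\ell_1+\ell_2=3b$, and $\ell_0\ell_1\ell_2=a$ by (\ref{eq:a}) applied to $E'$. So
\begin{equation}
\label{eq:M}
M=xP+yP^{-1}+z\operatorname{diag}(\ell_0,\ell_1,\ell_2),
\qquad
\det M=x^3+y^3+az^3-3bxyz .
\end{equation}
Regard $M$ as a matrix on $\PP^2\times\{z'=1\}$. It is injective on each fiber $\PP^2$, with reduced determinant. So its cokernel is a maximal Cohen-Macaulay module of rank one on $W\cap\{z'\neq0\}$, and therefore equals $\cP$ there. It is flat over $E'$, and its fibers are pure of rank one on each component.

Near $z'=0$ the variety $W$ is smooth, so $\cP$ is a line bundle there. This proves flatness everywhere, and with it the claims about the $F_e$.

Finally, $M$ has weight $1$, and $\sigma^*M=QMQ^{-1}$ and $\sigma'^*M=P^{-1}MP$. The matrices $Q$ and $P$ provide the lifts.
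\end{proof}

Thus each $F_e$ is a $\sigma$-equivariant sheaf. The lift of $\sigma'$ gives isomorphisms $F_e\to F_{\sigma'e}$ which are eigenvectors of $\sigma$. Their eigenvalue is a primitive cube root of unity $\eta$ that does not depend on $e$.

\begin{prop}{\bf (orthogonality)}
\label{prop:orth}
Let $s\in S$, let $e,f\in E'_s$, and let $j\in\ZZ/3$. The $\eta^j$-eigenspace of $\sigma$ on $\Ext^*_{E_s}(F_e,F_f)$ is zero unless $f=\sigma'^je$. In that case its degree zero part is spanned by the lift of $\sigma'^j$.
\end{prop}

\begin{proof}
Composing with the lift of $\sigma'^{-j}$ reduces us to $j=0$.

A non-zero equivariant map $F_e\to F_f$ is non-zero at the generic point of some component, by purity. By transitivity it is non-zero at all generic points, so it is injective. The Hilbert polynomials agree, so it is an isomorphism. In particular $\End(F_e)^\sigma=\CC$.

Next we show that an equivariant isomorphism $F_e\cong F_f$ forces $e=f$. Suppose first that both points lie in the chart $z'=1$. The isomorphism lifts uniquely to the resolutions
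\begin{equation}
\label{eq:res}
0\to\cO_{\PP^2}(-1)^3\xrightarrow{\ M\ }\cO_{\PP^2}^3\to F\to0 .
\end{equation}
This gives invertible constant matrices with $AM_e=M_fB$. They commute with $Q$, so they are diagonal. The coefficients of $x$ and $y$ in (\ref{eq:M}) give $AP=PB$ and $AP^{-1}=P^{-1}B$. So $A$ commutes with $P^2$, and $A=B$ is a scalar. The coefficients of $z$ now give $e=f$.

By (\ref{eq:res}) we have $H^0(F_e(-1))=0$ for $e$ in the chart. We claim that $H^0(F_e(-1))\neq0$ at the three points with $z'=0$. By semicontinuity we may assume $aa'\neq0$. Then $e\mapsto F_e(-1)$ is a morphism $E'_s\to\operatorname{Pic}^0E_s$. It is non-constant by the previous paragraph, because a line bundle has at most three $\sigma$-linearizations. So it takes the value $\cO$, necessarily at a point with $z'=0$. Applying $\sigma'$ shows that it does so at all three.

It remains to compare two distinct points with $z'=0$. Then $f=\sigma'^ie$ with $i\neq0$, and $F_e$ and $F_f$ are isomorphic line bundles on a connected reduced curve. So $\Hom(F_e,F_f)$ is a line on which $\sigma$ acts by $\eta^i\neq1$. We have now shown that $\Hom(F_e,F_f)^\sigma=0$ whenever $e\neq f$.

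The canonical bundle of the threefold $E$ is equivariantly trivial. So Serre duality gives $\Ext^3_E(F_e,F_f)^\sigma=0$ for $e\neq f$. There is a perfect complex on $E'\times E'$ whose derived fiber at $(e,f)$ is $R\Hom_E(F_e,F_f)^\sigma$. Off the diagonal its fibers have cohomology only in degrees $1$ and $2$, so there it is locally a map between two vector bundles. This map is an isomorphism off $E'\times_SE'$, where the supports of $F_e$ and $F_f$ are disjoint. But $E'\times_SE'$ has codimension two, so the determinant of the map vanishes nowhere. Hence $\Ext^*_E(F_e,F_f)^\sigma=0$ for all $e\neq f$, and (\ref{eq:ss}) finishes the proof.
\end{proof}

\subsection{Codes.}
\label{sub:codes}

{\bf Initial data.}
Let $B$ be an orbifold with line bundles $\Lambda_1,\dots,\Lambda_k$ such that
$$
\Lambda_1\otimes\dots\otimes\Lambda_k\cong\omega_B^{-1}.
$$
From now on $a=(a_i)$ and $b=(b_i)$ denote tuples of sections $a_i\in\Gamma(\Lambda_i^3)$ and $b_i\in\Gamma(\Lambda_i)$. Put $a_i'=b_i^3-a_i$. These data define a map $B\to[S/\Gm]^k$, and we let $X(a,b)\to B$ be the pullback of $[E/\Gm]^k$. In other words, $X(a,b)$ is the fiber product over $B$ of the cubics
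\begin{equation}
\label{eq:X}
x_i^3+y_i^3+a_iz_i^3=3b_ix_iy_iz_i,\qquad i=1,\dots,k .
\end{equation}
The pullback of $[E'/\Gm]^k$ is $X(a',b)$.

If each $a_i$ is general in a base point free linear system, then $X(a,b)$ is smooth. Indeed the universal family is smooth, because the $i$-th equation can be solved for a coefficient of $a_i$ where $z_i\neq0$, and the $i$-th cubic is smooth where $z_i=0$.

{\bf Quotients.}
An element $c\in\FF_3^k$ acts on $X(a,b)$ by $\sigma^{c_i}$ on the $i$-th factor. A \emph{code} is a subspace $C\subseteq\FF_3^k$, and $C^\perp$ is its orthogonal for the pairing $c\cdot c'=\sum c_ic_i'$. The \emph{weight} of $c$ is the number of its non-zero entries. Put
$$
\cZ_C(a,b)=[X(a,b)/C],
$$
and write $Z_C(a,b)$ for the coarse space. The relative canonical bundle of $X(a,b)$ is equivariantly the pullback of $\bigotimes\Lambda_i$. So $\cZ_C(a,b)$ has trivial canonical bundle.

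{\bf The threefold example: geometry.}
Take $B=\PP^1$, $\Lambda_1=\Lambda_2=\cO(1)$ and $C=\langle(1,1)\rangle$. For general data, $X(a,b)$ is one of Schoen's fiber products of rational elliptic surfaces \cite{Schoen}. A fixed point of $C$ would lie over a common zero of $a_1$ and $a_2$. So $Z_C(a,b)$ is smooth, and it is one of the free quotients studied by Bouchard-Donagi \cite{BD}.

\section{Derived equivalence.}

\begin{thm}{\bf (code duality)}
\label{thm:duality}
Suppose that $X(a,b)$ and $X(a',b)$ are smooth. Then for every code $C$ there is a Fourier-Mukai equivalence
$$
D^b\big(\cZ_{C^\perp}(a',b)\big)\ \cong\ D^b\big(\cZ_C(a,b)\big).
$$
\end{thm}

\begin{proof}
Write $X=X(a,b)$, $X'=X(a',b)$, $\cZ=[X/C]$ and $\cZ'=[X'/C^\perp]$. Let $\cK$ be the pullback of $\cP^{\boxtimes k}$ to $X\times_BX'$. It is flat over $X'$. By Proposition \ref{prop:kernel} both actions of $\FF_3^k$ lift to $\cK$, and the lifts of $c$ and $c'$ commute up to $\eta^{c\cdot c'}$. So $C\times C^\perp$ acts on $\cK$. This defines a Fourier-Mukai functor $\Phi\colon D^b(\cZ')\to D^b(\cZ)$.

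Let $t$ be a point of $B$. For $p\in X'_t$ put $\cK_p=F_{p_1}\boxtimes\dots\boxtimes F_{p_k}$, a sheaf on $X_t$. Let $q\in X_t'$ be a second point. By Proposition \ref{prop:orth} and the K\"unneth formula, the eigenspace of $\Ext^*_{X_t}(\cK_p,\cK_q)$ for the character $c\mapsto\eta^{c\cdot c'}$ vanishes unless $q=c'p$. In that case its degree zero part is spanned by the lift of $c'$. This character is trivial on $C$ exactly when $c'\in C^\perp$. Therefore
\begin{enumerate}
\item $\Ext^*_{X_t}(\cK_p,\cK_q)^C=0$ unless $q\in C^\perp p$, and
\item the lifts of the $c'\in C^\perp$ with $c'p=q$ form a basis of $\Hom(\cK_p,\cK_q)^C$.
\end{enumerate}

We check the criterion of Section \ref{sec:tools}. The object $\Phi\cO_p$ is the direct image of $\cK_p$ under the finite map $[X_t/C]\to\cZ$. It is a sheaf, so Ext groups between such objects lie in degrees $0$ to $\dim\cZ=\dim\cZ'$. Objects over non-isomorphic points of $B$ have disjoint supports. Near $t$, \'etale locally on its coarse space, $B$ is a quotient $[U/H]$ with $U$ a smooth variety and $H$ the stabilizer of $t$. For $p,q\in X'_t$ we then have
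$$
\Ext^*_{\cZ}(\Phi\cO_p,\Phi\cO_q)=\bigoplus_{h\in H}\Ext^*_{X\times_BU}(\cK_{hp},\cK_q)^C .
$$
By statement 1 and (\ref{eq:ss}), this vanishes unless $p\cong q$ in $\cZ'$. Now take $q=p$. By statement 2, the degree zero part is a sum of lines indexed by the pairs $(h,c')\in H\times C^\perp$ with $c'hp=p$. These pairs form the stabilizer of $p$, and each line is spanned by the automorphism of $\Phi\cO_p$ that the pair induces. So $\End(\cO_p)\to\End(\Phi\cO_p)$ is bijective, and $\Phi$ is fully faithful.

The image of $\Phi$ is admissible, and the Serre functor of $D^b(\cZ)$ is a shift. So the image is a non-zero direct summand. But $D^b(\cZ)$ is indecomposable. Indeed, the skyscraper sheaf at a point with trivial stabilizer lies in one summand of any decomposition. Every indecomposable vector bundle has a non-zero map to it and so lies in the same summand, and vector bundles generate. Hence $\Phi$ is an equivalence.
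\end{proof}

\section{Birationality.}

To tell the two sides apart we use an invariant that detects the code. It can jump under degeneration, and this lets it separate partners whose codes are the same.

\subsection{An invariant.}

Let $Z$ be a Calabi-Yau variety with volume form $\Omega$. Call a divisorial valuation $v$ of $\CC(Z)$ \emph{crepant} if $\operatorname{ord}_v\Omega=0$. Every prime divisor of $Z$ is crepant. Define
$$
T(Z)=\{f\in\CC(Z)^*/\CC(Z)^{*3}\ |\ v(f)\equiv0 \bmod 3\text{ for all crepant }v\}.
$$
Up to a scalar, $\Omega$ is the only regular top form on a resolution of $Z$. So $T(Z)$ is a birational invariant.

The next statement is a familiar variant of the theorem of Matsusaka-Mumford \cite{MM}.

\begin{prop}{\bf (specialization)}
\label{prop:special}
Let $Z_p$ and $Z'_p$ be flat projective families of Calabi-Yau varieties over an irreducible variety. If $Z_p$ and $Z_p'$ are not birational for one $p$, then they are not birational for very general $p$.
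\end{prop}

\begin{proof}
Graphs of birational maps $Z_p\dashrightarrow Z'_p$ form countably many families of finite type. Suppose one of them dominates the base, and let $p$ be any point. Then there is a smooth pointed curve $(R,0)$ mapping to the base, with $0\mapsto p$, over whose generic point the two families are birational.

Let $s$ be a parameter at $0$. Let $\Omega$ and $\Omega'$ generate the canonical sheaves of the two total spaces over a neighborhood of $0$. The generic fibers are Calabi-Yau, so $\Omega'/\Omega$ is a rational function on $R$. Consider
$$
v\mapsto\frac{1+\operatorname{ord}_v\Omega}{v(s)}
$$
on divisorial valuations lying over $0$. By inversion of adjunction, the first total space with its central fiber is a plt pair. So this function attains its minimum only at the divisor $Z_p$. The function defined by $\Omega'$ differs from it by a constant and attains its minimum only at $Z'_p$. The two divisors therefore define the same valuation, and their function fields agree.
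\end{proof}

\subsection{Three computations.}
\label{sub:three}

Now take $B=\PP^m$ and $\Lambda_i=\cO(d_i)$, where $k\geq2$, $d_i\geq1$ and $\sum d_i=m+1$. Number the factors so that $d_1\leq d_2$. We consider three spaces of data:
\begin{itemize}
\item $\cA_0$ is the space of all $(a,b)$,
\item $\cA_1$ is the space of $(a,b,h)$ with $a_2=ha_1$, and
\item $\cA_2$ is the space of $(a,b,h)$ with $a_2'=ha_1'$.
\end{itemize}
Here $h$ is a form of degree $3(d_2-d_1)$. In the last two cases, all the forms other than $a_2$ may be chosen freely.

\begin{prop}{\bf (the cover)}
\label{prop:cover}
Let $X=X(a,b)$ for a general point of $\cA_\nu$.
\begin{enumerate}
\item $X$ is a Calabi-Yau variety.
\item If $\nu\in\{0,2\}$ and $i\neq j$, then $(X,\{y_iy_j=0\})$ is log canonical near $\{x_i=y_i=x_j=y_j=0\}$. The same holds with $x_i$ in place of $y_i$, or $x_j$ in place of $y_j$, or both.
\item The smooth locus of $X$ is simply connected.
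\end{enumerate}
\end{prop}

\begin{proof}
Let $U_0=E^k$, and let $U_1,U_2\subset E^k\times\Aff^1$ be the hypersurfaces $a_2=ha_1$ and $a_2'=ha_1'$. Evaluating the free forms is a smooth map on $\cA_\nu\times(\Aff^{m+1}\setminus0)$, and the universal family over this space is the pullback of $U_\nu$. So it suffices to prove the statements about singularities in 1 and 2 for $U_\nu$.

The functions $a$ and $a'$ on $E$ are submersions along $z=0$ and away from their zeros. By (\ref{eq:a}) they are homogeneous on the chart $z=1$, and they restrict to $\mp(x^3+y^3)$ on the plane $b=0$. So their log canonical thresholds are everywhere at least $2/3$. The same then holds for $ha$ and $ha'$. By $(*)$, $U_1$ and $U_2$ have rational singularities. This proves 1.

On the slice $y=0$ of the chart we have $a'=b^3+x^3$, again with threshold $2/3$. So by $(*)$ the codimension two slice $U_2\cap\{y_i=y_j=0\}$ has rational singularities, and is therefore canonical. Inversion of adjunction gives 2 for $U_2$. For $U_0$ the divisor has normal crossings. The variants follow from the symmetry between $x$ and $y$.

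For 3, consider the section of $X\to\PP^m$ given by $(1:-1:0)$ in each factor. It lies in the smooth locus $X_{\rm reg}$. Over the complement of the discriminant, $X$ is a torus bundle with a section, and its fundamental group surjects onto $\pi_1(X_{\rm reg})$. Loops in the section are contractible in $X_{\rm reg}$ because $\PP^m$ is simply connected. So $\pi_1(X_{\rm reg})$ is generated by loops in the $k$ factors of a general fiber.

Restrict the $i$-th cubic to a general line in $\PP^m$. On this line $a_i$ and $a_i'$ have simple and disjoint zeros. For $b_2^3-ha_1$ and $b_2^3-ha_1'$ this is seen by scaling $h$ by a large constant. We obtain a smooth elliptic surface over $\PP^1$ with a section and with singular fibers, and such a surface is simply connected. The sections of the other factors embed it in $X_{\rm reg}$. So the loops in the $i$-th factor are contractible.
\end{proof}

Since $C$ preserves the volume form, $Z_C(a,b)$ is then a Calabi-Yau variety as well.

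\begin{prop}{\bf (detecting the code)}
\label{prop:T}
Suppose $C$ has no element of weight one, and let $Z=Z_C(a,b)$.
\begin{enumerate}
\item For a general point of $\cA_0$ or of $\cA_2$ we have $|T(Z)|=|C|$.
\item If $(1,1,0,\dots,0)\in C$, then for a general point of $\cA_1$ we have $|T(Z)|<|C|$.
\end{enumerate}
\end{prop}

\begin{proof}
If $f\in T(Z)$, then the divisor of $f$ on $X$ is divisible by $3$. So $f^{1/3}$ defines an \'etale cover of $X_{\rm reg}$, which is trivial by Proposition \ref{prop:cover}. Thus $f=g^3$ with $g\in\CC(X)$, and $C$ acts on $g$ by a character. By Kummer theory, this identifies $T(Z)$ with the group of characters of $C$ that are trivial on the inertia groups of all crepant valuations of $Z$.

Inertia groups are cyclic, so a non-trivial one has order $3$. Let $w$ be a divisorial valuation of $\CC(X)$ with inertia group $\langle c\rangle\neq0$, lying over the valuation $v$ of $\CC(Z)$. The Hurwitz formula gives the log discrepancy of $w$ as
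$$
A_X(w)=1+\operatorname{ord}_w\Omega=3(1+\operatorname{ord}_v\Omega).
$$
So $v$ is crepant exactly when $A_X(w)=3$.

For 1, choose $i\neq j$ with $c_i,c_j\neq0$. The center of $w$ is fixed pointwise by $c$. So $w$ is positive on the local functions $x_i,y_i,x_j,y_j$. The product $x_iy_i$ is $C$-invariant, so $3$ divides $w(x_iy_i)$. Hence $w\geq2$ on one of $x_i,y_i$, say on $y_i$. Similarly we may assume $w(y_j)\geq2$. Proposition \ref{prop:cover} now gives
$$
A_X(w)\geq w(y_iy_j)\geq4 .
$$
So all crepant valuations have trivial inertia.

For 2, put $c=(1,1,0,\dots,0)$ and work over a general point of $\{a_1=0\}\subset\PP^m$. There $da_1$, $b_1$, $b_2$ and $h$ are non-zero, and the cubics with $i\geq3$ are smooth. Put $G_i=3b_ix_iy_i-x_i^3-y_i^3$. Near the fixed locus of $c$, the equations other than the second define a smooth variety on which $x_1,y_1,x_2,y_2$ are part of a coordinate system. In it $X$ is the hypersurface $G_2=hG_1$. Blow up these four coordinates with weights $(1,2,1,2)$. The initial form of the equation is
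$$
3b_2x_2y_2-x_2^3-h(3b_1x_1y_1-x_1^3),
$$
which is irreducible of weight $3$. By adjunction, the exceptional divisor defines a valuation $w$ on $X$ with $A_X(w)=6-3=3$. The element $c$ acts on the four coordinates by $(\zeta,\zeta^2,\zeta,\zeta^2)$, so it acts trivially on this divisor. Thus $c$ lies in the inertia group of a crepant valuation.
\end{proof}

{\bf The threefold example: degeneration.}
When $a_1$ and $a_2$ acquire a common zero, two nodal cubics lie over the same point of $\PP^1$. The product of their nodes is a fixed point of $C$. On the dual side the same point of $\PP^1$ carries two triangles. These are rotated by the group, and the action stays free.

\section{Application to nef-partitions.}

Keep the base $\PP^m$ and the degrees $d_i$ of Subsection \ref{sub:three}. Call a code $C$ \emph{admissible} if neither $C$ nor $C^\perp$ has an element of weight one. We show that an admissible code gives a complete Batyrev-Borisov family, and that the mirror family is again of the form treated in Subsection \ref{sub:codes}.

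\subsection{The nef-partition of a code.}

Let $Y$ be the smooth toric variety $\prod_{\PP^m}\PP(\cO(d_i)\oplus\cO(d_i)\oplus\cO)$ containing (\ref{eq:X}). Its Cox coordinates are $t_0,\dots,t_m$ and the $x_i,y_i,z_i$. Choose a partition $\{0,\dots,m\}=I_1\sqcup\dots\sqcup I_k$ with $|I_i|=d_i$, and put
$$
D_i=\Big\{x_iy_iz_i\prod_{j\in I_i}t_j=0\Big\}.
$$
These divisors sum to the boundary of $Y$. The line bundle $\cO(D_i)$ is generated by the monomials $x_i^3$, $y_i^3$ and $z_i^3t_j^{3d_i}$ for $0\leq j\leq m$.

The group $\FF_3^k$ acts through the torus of $Y$, and it fixes these monomials and the equation of $D_i$. So the $D_i$ descend to nef Cartier divisors on the toric variety $Y/C$. We write $\Delta(C)$ for the resulting nef-partition.

At each of its fixed points on $\PP^2$, $\sigma$ has eigenvalues $\zeta$ and $\zeta^{-1}$. So along every fixed component in $Y$ the age of $c$ equals its weight. For admissible $C$, the Reid-Tai criterion shows that $Y/C$ is terminal. It is therefore a maximal crepant partial resolution of the Fano variety of $\Delta(C)$.

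\begin{prop}{\bf (the family)}
\label{prop:family}
For admissible $C$, the general complete intersection of $\Delta(C)$ in $[Y/C]$ is $\cZ_C(a,b)$ with $(a,b)\in\cA_0$ general. It has dimension $n=m+k$, and $h^q(\cO)=0$ for $0<q<n$.
\end{prop}

\begin{proof}
The sections of $\cO(D_i)$ are spanned by the products of $x_i^py_i^qz_i^r$, where $p+q+r=3$, with forms of degree $rd_i$ in $t$. Since $C^\perp$ has no element of weight one, some element of $C$ has $c_i\neq0$. So such a section is $C$-invariant exactly when $p\equiv q \bmod 3$. This leaves $x_i^3$, $y_i^3$, $x_iy_iz_i$ and $z_i^3$. Rescaling $x_i$ and $y_i$ brings a general section to the form (\ref{eq:X}).

The $q$-th direct image of $\cO_X$ on $\PP^m$ is $\bigoplus_{|J|=q}\cO(-\sum_{i\in J}d_i)$. A summand has cohomology only when $J$ is empty or is all of $\{1,\dots,k\}$. These contribute in degrees $0$ and $n$.
\end{proof}

\subsection{The mirror.}

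\begin{prop}{\bf (mirror equations)}
\label{prop:mirror}
For admissible $C$, the torus part of the general complete intersection of the dual of $\Delta(C)$ is the quotient by $C^\perp$ of
\begin{equation}
\label{eq:mirror}
u_i^3+v_i^3+\alpha_i+\sum_{j\in I_i}\beta_j\tau_j=3u_iv_i\quad(i=1,\dots,k),
\qquad \tau_0\cdots\tau_m=1 .
\end{equation}
Here the $\alpha_i$ and $\beta_j$ are general constants, and $c'\in C^\perp$ acts by $(u_i,v_i)\mapsto(\zeta^{c_i'}u_i,\zeta^{-c_i'}v_i)$.
\end{prop}

\begin{proof}
The lattice $N$ of $Y$ is generated by the ray generators $\hat t_j,\hat x_i,\hat y_i,\hat z_i$, with relations
$$
\hat x_i+\hat y_i+\hat z_i=0,\qquad\sum_j\hat t_j+\sum_id_i(\hat x_i+\hat y_i)=0 .
$$
The lattice $N_C$ of $Y/C$ is obtained by adjoining $\frac13\sum c_i(\hat x_i-\hat y_i)$ for $c\in C$. Since $Y/C$ is terminal with nef anticanonical class, the only points of $N_C$ in $\nabla_i$ are $0$, $\hat x_i$, $\hat y_i$, $\hat z_i$ and the $\hat t_j$ with $j\in I_i$. Put
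$$
\hat u_i=\tfrac13(\hat x_i-\hat z_i),\qquad
\hat v_i=\tfrac13(\hat y_i-\hat z_i),\qquad
\hat\tau_j=\hat t_j-\hat z_i\quad(j\in I_i).
$$
These vectors generate the lattice $N_{\FF_3^k}$, with the single relation $\sum\hat\tau_j=0$. After translation by $-\hat z_i$, the points listed above become $\hat u_i+\hat v_i$, $3\hat u_i$, $3\hat v_i$, $0$ and $\hat\tau_j$. Rescaling $u_i$, $v_i$ and the $i$-th equation gives (\ref{eq:mirror}).

The stated action of $c'\in\FF_3^k$ fixes the characters in $N$, and it multiplies $\prod(u_i/v_i)^{c_i}$ by $\zeta^{2c\cdot c'}$. So the torus with character lattice $N_C$ is the quotient by $C^\perp$ of the torus with character lattice $N_{\FF_3^k}$.
\end{proof}

{\bf An orbifold model.}
The polytopes $\conv(0,\hat\tau_j\,|\,j\in I_i)$ form the dual of the nef-partition of $\PP^m$ given by the $I_i$. They define a Gorenstein toric Fano variety whose boundary is a sum of nef Cartier divisors $D_i^\vee$. Choose a projective simplicial refinement of its fan with the same rays, and multiply every ray generator by $3$. This stacky fan \cite{BCS} defines an orbifold $B^\vee$.

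On $B^\vee$ the pullback of $D_i^\vee$ is three times a reduced divisor $\{b_i=0\}$, where $b_i$ is a section of a line bundle $\Lambda_i$. We have $\bigotimes\Lambda_i\cong\omega_{B^\vee}^{-1}$. The sections
$$
a_i=\Big(\alpha_i+\sum_{j\in I_i}\beta_j\tau_j\Big)b_i^3
$$
form a base point free system in $\Lambda_i^3$. We are thus in the situation of Subsection \ref{sub:codes}, and we define
$$
\cZ_C^\vee(\alpha,\beta)=[X(a,b)/C^\perp]\quad\text{over }B^\vee .
$$
For general $(\alpha,\beta)$ this is an orbifold with trivial canonical bundle. It contains the variety of Proposition \ref{prop:mirror} as a dense open set. So it is a crepant model of the Batyrev-Borisov mirror, and it is the model we use. Replacing $a$ by $a'$ replaces $(\alpha,\beta)$ by $(1-\alpha,-\beta)$.

\subsection{Double mirror theorems.}

\begin{thm}{\bf (non-birational double mirror families)}
\label{thm:two}
Let $C\subset\FF_3^k$ be admissible.
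\begin{enumerate}
\item The families of the nef-partitions $\Delta(C)$ and $\Delta(C^\perp)$ are derived equivalent, and so are their mirrors. That is, for general parameters
$$
D^b(\cZ_C(a,b))\cong D^b(\cZ_{C^\perp}(a',b)),
\qquad
D^b(\cZ^\vee_C(\alpha,\beta))\cong D^b(\cZ^\vee_{C^\perp}(1-\alpha,-\beta)).
$$
\item If $\dim C\neq k/2$, then no general member of the family of $\Delta(C)$ is birational to a general member of the family of $\Delta(C^\perp)$. This occurs in every dimension $n\geq5$.
\item For every odd $n\geq5$ there is such a pair in which $Z_C$ is smooth and $Z_{C^\perp}$ is not birational to any smooth Calabi-Yau variety.
\end{enumerate}
\end{thm}

\begin{proof}
Statement 1 is Theorem \ref{thm:duality} over the bases $\PP^m$ and $B^\vee$.

By Proposition \ref{prop:T}, the invariant $T$ has order $|C|$ on the first family and order $|C^\perp|$ on the second. For $k\geq3$ the code $C=\langle(1,\dots,1)\rangle$ is admissible and has $\dim C\neq k/2$. Taking $k=3$ and $m=n-3$ proves 2.

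For 3 take the same code with $k=(n+1)/2$, $m=k-1$ and all $d_i=1$. The $k$ forms $a_i$ have no common zero on $\PP^{k-1}$. So $C$ acts freely and $Z_C$ is smooth.

The code $C^\perp$ is generated by elements of weight two. Each of these has a fixed point on $X$, because $m\geq2$. So each lies in the inertia group of a divisorial valuation, obtained by a weighted blow-up. It follows that every non-trivial class in $T(Z_{C^\perp})$ is ramified at some divisorial valuation. Such classes exist, since the group has order $3^{k-1}$. On a smooth Calabi-Yau variety, however, every class in $T$ defines an \'etale cover and so is unramified at all valuations.
\end{proof}

\begin{thm}{\bf (many partners in one family)}
\label{thm:many}
Let $n\geq3$ and $r=\lfloor(n+1)/4\rfloor$. There is a nef-partition defining Calabi-Yau orbifolds of dimension $n$ whose very general member belongs to a set of $2^r$ derived equivalent, pairwise non-birational members. For $n=3$ these are smooth projective threefolds.
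\end{thm}

\begin{proof}
Put $k=2r$ and $m=n-2r$. Then $m+1\geq k$, so we can choose the degrees $d_i$. Divide the indices into the blocks $\{1,2\},\{3,4\},\dots$, and let $C$ be the direct sum of one copy of $\langle(1,1)\rangle$ for each block. This code is admissible, and we use the nef-partition $\Delta(C)$.

For a union $J$ of blocks, let $a^J$ be obtained from $a$ by replacing $a_i$ with $a_i'$ for $i\in J$. The maps $(a,b)\mapsto(a^J,b)$ form an action of $(\ZZ/2)^r$ on $\cA_0$. We claim that the $2^r$ orbifolds $\cZ_C(a^J,b)$ have the required properties.

Let $B$ be the quotient orbifold formed from the cubics and the blocks of $C$ outside $J$. Its anticanonical bundle is the pullback of $\cO(\sum_{i\in J}d_i)$. Apply Theorem \ref{thm:duality} over $B$ to the cubics in $J$. This replaces $a$ by $a^J$, and it replaces $\langle(1,1)\rangle$ by $\langle(1,-1)\rangle$ in each block of $J$. Exchanging $x$ and $y$ in the second cubic of each such block restores the code. So
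$$
D^b(\cZ_C(a,b))\cong D^b(\cZ_C(a^J,b)).
$$

Because of the group action, it remains only to show that $Z_C(a,b)$ and $Z_C(a^J,b)$ are not birational for $J\neq\varnothing$ and very general $(a,b)$. After renumbering we may assume $\{1,2\}\subseteq J$ and $d_1\leq d_2$. Both varieties form flat projective families over $\cA_0$, and their fibers are Calabi-Yau over the open set where $X(a,b)$ and $X(a^J,b)$ have rational singularities.

Let $(a,b,h)$ be a general point of $\cA_1$. Then $(a^J,b,h)$ is a general point of $\cA_2$. By Proposition \ref{prop:cover} the point $(a,b)$ lies in our open set, and by Proposition \ref{prop:T}
$$
|T(Z_C(a,b))|<|C|=|T(Z_C(a^J,b))| .
$$
These two fibers are not birational, and Proposition \ref{prop:special} finishes the proof. For $n=3$ we have the threefold example, where $C$ acts freely.
\end{proof}

\section{Remark on a common mirror variety.}

In the situation of Batyrev-Nill the two nef-partitions have literally the same mirror variety. In Theorem \ref{thm:two} the two mirrors are only shown to be derived equivalent, so there is no conflict with the theorem of Li and Clarke.

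One question lies between their theorem and ours. A single Calabi-Yau variety may be the general complete intersection of two unrelated nef-partitions. Must the two Batyrev-Borisov mirrors then be birational, up to deformation? We have not settled this. Theorem \ref{thm:two} shows that a positive answer cannot follow from the derived categories of the varieties and their mirrors alone.

\end{document}
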